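# Loss of adiabaticity at the delocalization crossover of a disordered bosonic system

Claude

*Autonomous unpublished manuscript*

**Weak repulsion counteracts the localization of bosons by disorder [1–3]. The crossover between an Anderson glass and a condensate has been measured in a quasi-periodic lattice by slowly lowering the interaction, and its position has been compared with a static screening estimate [1]. It has remained unclear when such a ramp follows the ground state. Here we answer this question for the Gross–Pitaevskii dynamics of an infinite Aubry–André lattice, at every disorder strength above the localization threshold. We prove that the time $\tau$ needed to lower the interaction $g$ adiabatically by a fixed factor satisfies $\ln\tau\asymp g^{-1/3}$. Slower ramps preserve the ground-state correlations at all distances, although the system has no gap. In faster ramps the density stays frozen and the wells evolve at their own frequencies. A ramp that starts in the condensate therefore loses adiabaticity at $g\asymp(\ln\tau)^{-3}$, a dynamical boundary that has no counterpart in the mean-field ground state.**

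Deissler *et al.* [1] characterized the delocalization crossover through the shape, correlations and phase coherence of a gas with tunable interactions. They also observed that their preparation ceases to be adiabatic at weak interaction, so that the glass they studied was an excited state. Related failures of adiabaticity have been found in other experiments and in simulations [4–6]. Logarithmic dependence on the ramp time is expected in localized systems, from scaling arguments for random Ising chains [7] and for local drives [8].

Rigorous results cover other situations. There are adiabatic theorems for non-interacting disordered systems [9], for nonlinear waves of finite total mass [10], and for extended systems with a gap [11]. To our knowledge none of them applies to a disordered condensate at finite density. Such a condensate has gapless phonons, and at each moment of the ramp some of its wells are about to empty.

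We consider the tight-binding mean-field equation for the lattice of ref. 1, without the trap. With $\hbar$ and the tunnelling energy $J$ set to one,

$$i\partial_t\psi_x=(h\psi)_x+g(t)|\psi_x|^2\psi_x,\qquad (h\psi)_x=-\psi_{x+1}-\psi_{x-1}-(\Delta\cos2\pi\theta_x+E_0)\psi_x,\tag{1}$$

where $x\in\mathbb Z$ and $\theta_x=\theta+\beta x$. The constant $E_0$ puts the bottom of the spectrum of $h$ at zero. We take $\Delta>2$, which is the localized regime [12]. We assume $|n\beta|\ge c_\beta/|n|$ for $n\neq0$, where $|\cdot|$ of a phase is its distance to the nearest integer. All quadratic irrationals satisfy this condition.

The states of interest are $\psi_x=\Psi(\theta_x)$, with $\Psi$ continuous on the circle $\mathbb T$. Spatial averages are then integrals over $\mathbb T$. We normalize $\|\Psi\|^2=\int|\Psi|^2=1$, so that $g$ includes the mean filling and plays the role of $E_{int}$ in ref. 1. Throughout, $g\le1$.

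For each $g>0$ the energy $\mathcal E_g[\Psi]=\langle\Psi,h\Psi\rangle+\frac g2\int|\Psi|^4$ has a strictly positive minimizer $\varphi_g$ that depends smoothly on $g$. The ground state is therefore coherent at every interaction strength. Its characteristic length is

$$\ell=g^{-1/3}.$$

The origin of this scale is simple. The occupied wells have $|\theta_x|\lesssim1/\ell$ and energies of order $\ell^{-2}$. They lie about $\ell$ sites apart and each holds a mass of order $\ell$, so screening requires $g\ell\sim\ell^{-2}$. Lowering $g$ forces particles into deeper wells, through barriers whose transmission is exponentially small in $\ell$.

The system is prepared in $\varphi_{g_i}$ and then ramped according to

$$g(t)=g_f+(g_i-g_f)\,G(t/\tau),\qquad 0\le t\le\tau,\quad 0\le g_f<g_i.\tag{2}$$

The fixed profile $G$ decreases from 1 to 0. All its derivatives vanish at $s=0$, and $|G^{(k)}|\le C^kk!^2$. An example is $G(s)=1-e^{1-1/s}$. We follow the excess energy and the distance from the ground state,

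$$Q(t)=\mathcal E_{g(t)}[\Psi(t)]-\inf\mathcal E_{g(t)},\qquad \mathcal D(t)=\min_\alpha\|\Psi(t)-e^{i\alpha}\varphi_{g(t)}\|.$$

First, we find how long coherence survives.

**Result 1.** *There is a constant $C_1$ such that, whenever $\tau\ge\exp(C_1g(t)^{-1/3})$, the ramp (2) satisfies $\mathcal D(t)\le\tau^{-3/4}$ and $Q(t)\le\tau^{-3/2}$.*

The spatially averaged correlation function measured in ref. 1 then differs from its ground-state value by at most $2\tau^{-3/4}$, at every distance. The energy cannot increase during the rest of the ramp, so a ramp to $g_f=0$ leaves a residual energy of at most $C(\ln\tau)^{-2}$.

Next, we show that no choice of protocol improves the exponent.

**Result 2.** *There are $\Lambda>1$ and $c_2>0$ with the following property for all small $g_*$. Let $g(t)\in(0,g_*]$ be any continuous protocol that goes from $g_*$ to $g_*/\Lambda$ in a time $T\le\exp(c_2g_*^{-1/3})$. Then every normalized solution has*
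$$\max_tQ(t)\ge c_2\,g_*^{4/3}/(1+T).$$

Consider a long ramp from a fixed $g_i$ to zero. Its excess energy stays below $\tau^{-3/2}$ until $g=(C_1/\ln\tau)^3$. It exceeds $c\,\tau^{-1}(\ln\tau)^{-4}$ before $g$ falls below $\Lambda^{-1}(c_2/\ln\tau)^3$. The adiabatic regime of Result 1 thus ends at

$$g\asymp(\ln\tau)^{-3}.\tag{3}$$

Finally, we describe the dynamics on the other side of this boundary.

**Result 3.** *For each $0<\eta\le1/4$ there are $n,c_3>0$ such that, for small $g_i$ and $g_i^{-n}\le\tau\le\exp(c_3g_i^{-1/3})$, the ramp (2) satisfies*
$$\big\|\,|\Psi(t)|-\varphi_{g_i}\big\|\le\eta\qquad\text{for all }t\le\tau.$$
*If $0<g_f\le g_i/\Lambda$, then $\mathcal D(\tau)\ge1/2$ and $Q(\tau)\ge c\,g_i^{2/3}$.*

The density does not move, and the residual energy is comparable to the whole initial energy. The proof also gives the phase dynamics. An occupied well with single-particle level $E_j$ rotates at the frequency

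$$\omega_j(t)=E_j+\frac{g(t)}{g_i}(\mu_i-E_j)+O(\eta\,g_i^{2/3}),\tag{4}$$

where $\mu_i$ is the initial chemical potential. These frequencies coincide at the start and separate as $g$ decreases. This leaves several localized states populated with running relative phases, as in the glass observed in ref. 1.

In conclusion, let $\tau_{ad}(g)$ be the duration beyond which all ramps (2) from $g$ to $g/\Lambda$ end with $\mathcal D\le1/4$. Results 1 and 3 give, for small $g$,

$$c\,g^{-1/3}\le\ln\tau_{ad}(g)\le C\,g^{-1/3}.\tag{5}$$

For $0<\Delta<2$, by contrast, a power of $1/g$ suffices (see Supplementary Information).

These statements concern equation (1), which omits quantum fluctuations and radial excitations. We have not computed the constants, so we do not predict the numerical position of the crossover in ref. 1. Result 3 starts from a weakly interacting ground state. For a single ramp across the whole crossover we prove the upper bound $(\ln\tau)^{-2}$ on the residual energy, but not a matching lower bound.

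## Methods

**Conventions.** Positive constants $c,C$ depend only on $\Delta,\beta,G$ unless stated otherwise. Auxiliary symbols are local to each section. We write $f_\pm(\theta)=f(\theta\pm\beta)$ and $\nabla f=f_+-f$.

The assumption on $\beta$ has two standard consequences. Sites with $|\theta_x|\le\epsilon$ are at least $c_\beta/2\epsilon$ apart, and every interval of $C/\epsilon$ sites contains one.

For $T\ge1$, the continuity equation shows that $\sum_ye^{-|y-x|/T}|\psi_y|^2$ grows by at most a factor $C$ during a time $T$. Bounded solutions of (1) therefore exist for all times.

**Localization of the linear problem.** We use two published results for $\Delta>2$ and Diophantine $\beta$.

(A) At $\theta=0$, a solution of $h\chi=0$ with $|\chi_x|\le\chi_0=1$ decays exponentially. This follows from Theorem 5.1 of ref. 13, since $\theta=0$ has only finitely many resonances.

(B) For almost every $\theta$, $h$ has pure point spectrum [14], which is simple in one dimension. Moreover, $q_{xy}=\sup_t|\langle\delta_x,e^{-ith}\delta_y\rangle|$ satisfies $\int q_{xy}\,d\theta\le Ce^{-c|x-y|}$ (ref. 15, Corollary 1.2).

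**Origin of the techniques.** Positive quasi-periodic ground states and the comparison arguments used for them appear in the theory of the Fisher–KPP lattice equation [16]. Result 1 combines a superadiabatic iteration [17] with a modulated energy [18]. Result 3 uses the idea, familiar from long-time nonlinear localization [19], that the flux through a region of small amplitude is of high order.

# Supplementary Information

## Energy spectrum

Under $\hat f(k)=\sum_xf_xe^{2\pi ikx}$, the operator $h$ becomes

$$\hat h\hat f(k)=-\tfrac\Delta2\big[e^{2\pi i\theta}\hat f(k+\beta)+e^{-2\pi i\theta}\hat f(k-\beta)\big]-(2\cos2\pi k+E_0)\hat f(k).$$

Set $\theta=0$, so that $e^{-t\hat h}$ preserves positivity, and let $A(t)=\langle\delta_0,e^{-th}\delta_0\rangle$. Positivity gives $\langle f,e^{-th}f\rangle\le\|\hat f\|_\infty^2A(t)$. Bounded $\hat f$ are dense, so the spectral measure of $\delta_0$ has 0 in its support. Hence $\|he^{-th/2}\delta_0\|^2=o(A(t))$ as $t\to\infty$.

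The vector $\chi^t=e^{-th}\delta_0/A(t)$ consists of the Fourier coefficients of a probability density. It satisfies

$$|(h\chi^t)_x|\le\|e^{-th/2}\delta_x\|\,\|he^{-th/2}\delta_0\|/A(t)\to0.$$

A pointwise limit $\chi$ therefore solves $h\chi=0$ with $|\chi_x|\le\chi_0=1$. By (A), $u=\hat\chi$ is analytic, and it is non-negative. If $u(k)=0$, the equation $\hat hu=0$ forces $u(k\pm\beta)=0$ and then $u\equiv0$. Thus $u>0$.

For any $\theta$, substituting $\hat f=u\hat v$ gives

$$\langle f,hf\rangle=\tfrac\Delta2\int u(k)u(k+\beta)\,|e^{2\pi i\theta}\hat v(k+\beta)-\hat v(k)|^2dk.$$

Let $U$ and $W$ be the convolutions with symbols $u(k)$ and $\frac\Delta2u(k)u(k+\beta)$. They are positive definite, and they and their inverses have exponentially decaying kernels. With $D$ denoting multiplication by $e^{2\pi i\theta_x}-1$, we have shown that

$$UhU=D^*WD,\qquad\text{so}\qquad \langle f,hf\rangle\asymp\sum_x|\theta_x|^2\,|(U^{-1}f)_x|^2.\tag{S1}$$

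The same holds in $L^2(\mathbb T)$, with the sum replaced by an integral.

Truncating $U\delta_x$ at a site with $|\theta_x|\le\epsilon$ shows that, for $\epsilon\le1$, every interval of $C/\epsilon$ sites has a Dirichlet eigenvalue at most $C\epsilon^2$.

## Ground state

For $\mu>0$ we solve $(h-\mu+w^2)w=0$. Every interval of $C(1+\mu^{-1/2})$ sites has a positive Dirichlet eigenvector with eigenvalue at most $\mu/2$. Scaled to have maximum $\sqrt{\mu/2}$ and extended by zero, it is a subsolution. The constant $\sqrt{\mu+C}$ is a supersolution.

Monotone iteration from this constant gives a solution with $\max w^2\ge\mu/2$ on each such interval. The equation also gives $w_{x\pm1}\le Cw_x$. Hence $w$ is bounded away from zero, and

$$w\ge\sqrt{\mu/2}\,e^{-C(1+\mu^{-1/2})}.$$

The solution is unique among those bounded above and away from zero. Indeed, suppose $k=\sup w/\tilde w>1$ and put $z=k\tilde w-w\ge0$. Along sites where $z\to0$, we have $\limsup(h-\mu)z\le0$. But $(h-\mu)z=w^3-k\tilde w^3$ stays above a positive constant there. Uniqueness and compactness imply $w_x=w(\theta_x)$ with $w$ continuous.

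The operator $L_+=h-\mu+3w^2$ satisfies $L_+w=2w^3$. By the maximum principle it has a positivity-preserving inverse on $C(\mathbb T)$, of norm at most $\max w/(2\min w^3)$. The implicit function theorem makes $w$ smooth in $(\theta,\mu)$, with $\partial_\mu w=L_+^{-1}w>0$. Thus $g=\int w^2$ increases strictly with $\mu$. It tends to infinity with $\mu$, and $g\ge c\mu^{3/2}$ for bounded $\mu$.

For an upper bound, let $\mu\le C$ and $\zeta_y=e^{-\sqrt\mu|y-x|}$. The equation gives

$$\langle\zeta w,h\zeta w\rangle+\sum\zeta^2w^4=\mu\|\zeta w\|^2+\sum_yw_yw_{y+1}(\zeta_{y+1}-\zeta_y)^2\le C\mu\|\zeta w\|^2.$$

By (S1), at least half of $\|U^{-1}\zeta w\|^2$ lies on sites with $|\theta_y|\le C\sqrt\mu$. Let $p_y=\sum_{y'}e^{-c|y-y'|}$, summed over those sites. Their spacing gives $\sum p^2\zeta^2\le C$. Therefore

$$\|\zeta w\|^2\le C\sum p\,\zeta^2w^2\le C\Big(\sum\zeta^2w^4\Big)^{1/2}\le C\sqrt\mu\,\|\zeta w\|.$$

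So $\|\zeta w\|^2\le C\mu$, and averaging over $x$ gives $g\le C\mu^{3/2}$.

Put $\varphi_g=w/\sqrt g$. For $0<g\le1$ and $\ell=g^{-1/3}$, we have proved

$$\mu\asymp\ell^{-2},\qquad\sum_{|y-x|\le\ell}\varphi_y^2\le C\ell,\qquad\varphi\ge e^{-C\ell}.\tag{S2}$$

The operator $L_-=h-\mu+g\varphi^2$ annihilates the positive function $\varphi$, so $L_-\ge0$. For normalized $\Psi$, direct expansion gives

$$\mathcal E_g[\Psi]-\mathcal E_g[\varphi]=\langle\Psi,L_-\Psi\rangle+\tfrac g2\big\||\Psi|^2-\varphi^2\big\|^2.\tag{S3}$$

Hence $\varphi$ is the ground state, and $\mathcal E_g[\varphi]\le\mu$.

## Adiabaticity

We prove Result 1 at a time $t_*$. Put $\ell=g(t_*)^{-1/3}$ and $\varepsilon=1/\tau$, and use the variable $s=t/\tau\le t_*/\tau$. The letter $B$ denotes any quantity of the form $e^{C\ell}$. By taking $C_1$ large, we may assume that $\tau$ exceeds any fixed such quantity. By (S2), $B^{-1}\le\varphi\le B$ on this part of the ramp.

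**Norms.** Let $M=\lfloor\tau^{1/40}\rfloor$. At fixed $s$ and for $m\le M$, define

$$|f|_m=\sum_{j+k\le m}\frac{R^{j+k}}{j!\,k!}\|\partial_\theta^j\partial_s^kf\|_\infty.$$

These norms are submultiplicative, and $|\partial f|_{m-1}\le(m/R)|f|_m$. Write $[f]$ for $|f|_M$ without its $j=k=0$ term. For small $RM$, the assumption on $G$ gives $[g]+[\cos2\pi\theta]\le CRM$.

Consider the map $\mathcal L(a,\lambda)=(L_+a-\lambda\varphi,\langle\varphi,a\rangle)$. Its inverse has norm at most $B$ in the supremum norm, since $\|L_+^{-1}\|\le B$ and $\langle\varphi,L_+^{-1}\varphi\rangle\ge1/B$.

Take Taylor coefficients of the ground-state equation and of $\int\varphi^2=1$, and apply $\mathcal L^{-1}$. For $X=[\varphi]+[\mu]$ this gives $X\le B(RM+X^2)$ as long as $X\le1$. Since $X$ is continuous in $R$ and vanishes at $R=0$, it follows that $X\le2BRM$ when $RM\le1/(8B^2)$.

Choose $R=1/(B_1M)$, with $B_1$ a sufficiently large quantity of type $B$. Neumann series then bound $\varphi^{\pm1}$, $(\int1/\varphi\varphi_+)^{-1}$ and $\mathcal L^{-1}$ by $B$ in every norm $|\cdot|_m$.

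To invert $L_-$, use

$$\varphi L_-(\varphi v)=-\varphi\varphi_+\nabla v+(\varphi\varphi_+\nabla v)_-.$$

The equation $L_-(\varphi v)=f-\varphi\langle\varphi,f\rangle$ is thus solved by inverting $\nabla$ twice. The constant in the first step is chosen so that $\int\nabla v=0$, and the second so that $\int v=0$. On functions of mean zero, Fourier series give $\|\nabla^{-1}f\|_\infty\le C\|\partial_\theta^2f\|_\infty$. The solution $\mathcal Kf=\varphi v$ therefore satisfies

$$|\mathcal Kf|_{m-4}\le B(M/R)^4|f|_m.$$

**Approximate solution.** We seek $\xi=\varphi+w$, with $w=a+ib$, and a real $\lambda(s)$, for which the residual

$$\mathcal R=i\varepsilon\partial_s\xi-(h+g|\xi|^2-\mu-\lambda)\xi$$

is small. The nonlinear part of the second term is $\mathcal N=-\lambda w+g[2\varphi aw+|w|^2(\varphi+w)]$. For $y=(a,b,\lambda)$, define $\mathcal Ty=(\tilde a,\tilde b,\tilde\lambda)$ by

$$\mathcal L(\tilde a,\tilde\lambda)=\Big(-\varepsilon\partial_sb-\operatorname{Re}\mathcal N,\ -\tfrac12\!\int|w|^2\Big),\qquad\tilde b=\mathcal K\big(\varepsilon\partial_s(\varphi+a)-\operatorname{Im}\mathcal N\big).$$

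This map costs at most five derivatives. With $P=BM^{10}$, we have $|\mathcal T0|_{M-5}\le P\varepsilon$ and, on the unit ball,

$$|\mathcal Ty-\mathcal Ty'|_{m-5}\le P(\varepsilon+|y|_m+|y'|_m)\,|y-y'|_m.$$

Our choice of $M$ ensures $P^3\varepsilon\le1/10$. For $y_n=\mathcal T^n0$, induction gives

$$|y_n|_{M-5n}\le2P\varepsilon,\qquad|y_{n+1}-y_n|_{M-5n-5}\le(5P^2\varepsilon)^nP\varepsilon.$$

Stop at $n=\lfloor M/5\rfloor-2$. The estimate for $\mathcal T0$ with $M$ replaced by 5 gives $\|y_1\|_\infty\le B\varepsilon$. Also $\|y_n-y_1\|_\infty\le10P^3\varepsilon^2\le\varepsilon$ and $\|\partial_sy_n\|_\infty\le2P\varepsilon/R\le1$.

By construction, the residual of $y_n$ is

$$\mathcal R=L_+(a_{n+1}-a_n)-(\lambda_{n+1}-\lambda_n)\varphi+iL_-(b_{n+1}-b_n)+i\sigma\varphi$$

for a real number $\sigma(s)$. This number is controlled by the identities

$$\operatorname{Im}\langle\xi,\mathcal R\rangle=\tfrac\varepsilon2\partial_s\|\xi\|^2,\qquad\|\xi\|^2=1+2\langle\varphi,a_n-a_{n+1}\rangle.$$

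Since $\langle\varphi+a_n,\varphi\rangle\ge1/2$, they give $|\sigma|\le BM2^{-n}$. Altogether,

$$\|\xi-\varphi\|_\infty+\|\partial_t\xi\|_\infty\le B/\tau,\qquad\|\mathcal R\|_\infty\le e^{-cM}.\tag{S4}$$

All derivatives of $g$ vanish at $s=0$, so every $y_n$ vanishes there to infinite order. Hence $\xi(0)=\varphi_{g_i}$.

**Stability.** Multiply $\Psi$ by $\exp(i\int_0^t(\mu+\lambda)dt')$ and write the result as $\xi v$. Put $p=|v|^2-1$ and $\bar\xi\xi_+=\kappa+ij$. By (S4), $\kappa\ge1/B$ and $|j|\le B/\tau$. The exact equation for $v$ is

$$i|\xi|^2\partial_tv=Y-i\big[j\nabla v+(j\nabla v)_-\big]-\bar\xi\mathcal Rv,\qquad Y=-\kappa\nabla v+(\kappa\nabla v)_-+g|\xi|^4pv.$$

Here $Y$ is the derivative with respect to $\bar v$ of the modulated energy

$$\mathcal G=\int\kappa|\nabla v|^2+\frac g2\int|\xi|^4p^2,\qquad\mathcal G(0)=0.$$

The time dependence of the coefficients contributes at most $B\mathcal G/\tau$ to $d\mathcal G/dt$. The rest is $2\operatorname{Re}\langle Y,\partial_tv\rangle$, in which the term $Y$ of the equation cancels. To bound the terms containing $j$, use

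$$2\operatorname{Re}(\bar v\nabla v)=p_+-p-|\nabla v|^2,\qquad|p|\,|\nabla v|^2\le|\nabla v|^2+7p^2+p_+^2,$$

and their reflected versions. The inequality is immediate for $|p|\le1$. Otherwise it follows from $|\nabla v|^2\le4+2|p|+2|p_+|$. These terms are thus also at most $B\mathcal G/\tau$. The residual contributes at most $Be^{-cM}(\mathcal G+\sqrt{\mathcal G})$, because $\|v\|\le B$.

Gronwall's inequality gives $\sqrt{\mathcal G}\le B\tau e^{B-cM}\le\tau^{-3}$. The amplification $e^B$ is doubly exponential in $\ell$, which is why the iteration had to be carried to order $M$.

Finally, $r=\xi v-\xi$ obeys

$$i\partial_tr=(h+g|\xi|^2-\mu-\lambda+g|\xi|^2p)r+g|\xi|^2p\,\xi-\mathcal R.$$

The operator acting on $r$ is self-adjoint, so $\frac d{dt}\|r\|\le B\sqrt{\mathcal G}+e^{-cM}$. With (S3) and (S4), this gives $\mathcal D\le B/\tau$ and $Q\le B/\tau^2$. Result 1 follows.

**Extended regime.** For $0<\Delta<2$, apply the construction of $u$ to the dual model. It gives a positive analytic solution of $hu=0$ on $\mathbb T$. Multiples of $u$ are sub- and supersolutions for $w$, so $c\le\varphi\le C$. The proof above then holds with $B=(2/g)^C$, and $\tau\ge(2/g)^C$ suffices.

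## Transport through the barriers

Fix large $K$ and then large $\ell$. Call $x$ a *well* if $|\theta_x|\le K/\ell$, and let $d_x$ be the distance to the nearest well. With $b=\lfloor c_\beta\ell/40K\rfloor$, consecutive wells are between $20b$ and $C\ell$ sites apart. Constants below do not depend on $K$.

Suppose $(h+V)f=r$, where $V$ is a potential with $|V|\le C\ell^{-2}$. We claim that, for $K$ large enough,

$$\|1_{d\ge b}f\|\le Ce^{-ab}\|f\|+CK^{-2}\ell^2\|r\|,\tag{S5}$$

with a fixed $a>0$, both in $\ell^2(\mathbb Z)$ and in $L^2(\mathbb T)$.

To see this, put $v=U^{-1}f$ and $\omega=e^{a(\min(d,b)-b)}\le1$. For small $a$, the operators $\omega U^{\pm1}\omega^{-1}$ are bounded and $\omega W\omega^{-1}=W+O(a)$. By (S1), $D^*WDv=U(r-VUv)$. Pairing with $\omega^2v$ gives

$$cK^2\ell^{-2}\|1_{d>0}\,\omega v\|^2\le c\|D\omega v\|^2\le C\ell^{-2}\|\omega v\|^2+C\|r\|\,\|\omega v\|.$$

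On the wells $\omega=e^{-ab}$. Absorbing the first term on the right proves (S5).

Now let $\ell=g_*^{-1/3}$, and let $S\subset\mathbb T$ be the set of phases for which the origin is within $b$ sites of a site with $|\theta_x|\le\gamma/\ell$. By (S2), $\int_S\varphi_{g_*}^2\le C\gamma$. Fix $\gamma\le1$ so that

$$\int_S\varphi_{g_*}^2\le\tfrac1{16}.\tag{S6}$$

For normalized $f$, split $U^{-1}f$ at $|\theta|=\gamma/\ell$ and use (S1) and the decay of the kernel of $U$. This gives

$$\int_{S^c}|f|^2\le C_S\,\ell^2\langle f,hf\rangle+Ce^{-cb}.\tag{S7}$$

By (S2) we can choose $\Lambda$ so that $C_S\ell^2\inf\mathcal E_g\le1/16$ for all $g\le g_*/\Lambda$.

To prove Result 2, we may assume $Q\le c\ell^{-3}$ at both ends of the protocol, since otherwise the claim already holds. By (S3) and (S6), the population $\int_S|\Psi|^2$ is initially at most $1/4$. By (S7), it is finally at least $3/4$.

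This population changes only through bonds whose two sites have $d\ge b$. Apply (S5) with $V=g\varphi_g^2-\mu$ and $r=L_-\Psi$, noting that $\|L_-\Psi\|^2\le CQ$. We obtain

$$\frac12\le\int_0^T\Big|\frac d{dt}\int_S|\Psi|^2\Big|\,dt\le CT\Big(e^{-2ab}+\ell^4\max_tQ\Big).$$

For $T\le e^{ab}$ this proves Result 2.

## Frozen regime

Let $\ell=g_i^{-1/3}$, $\varphi=\varphi_{g_i}$ and $\mu=\mu_i$, and choose $K$ with $K^{-2}\ll\eta$. A quantity is *negligible* if it is at most $C\tau^Ce^{-cb}$. By taking $c_3$ small, we make such quantities smaller than any fixed power of $1/\tau$ needed below. Norms in this section are those of $\ell^2(\mathbb Z)$ unless stated otherwise.

**Decomposition into blocks.** Let $e_k$ be the normalized eigenvectors of $h$. Let $\Pi_m$ project onto those for which a chosen median of $|e_k|^2$ is at least $m$. Time averaging gives $\sum_k|e_k(x)e_k(y)|^2\le q_{xy}^2$, and therefore

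$$\|\Pi_m1_{y\le m-b}\|^2\le2\sum_{y\le m-b}\ \sum_{x\ge m}q_{xy}^2.$$

The reflected bound holds for $(1-\Pi_m)1_{y\ge m+b}$.

Put $L=\tau^3$. Use (B), (S5) for $\varphi$, and Markov's inequality. Outside a set of $\theta$ of negligible measure, both of these operators are negligible for all $|m|\le L$. So is $\varphi$ on the sites with $|x|\le2L$ and $d_x\ge b$. Fix such a $\theta$.

Place cuts at the midpoints between consecutive wells in $[-L,L]$, and set the initial state to zero beyond the outermost cuts. This has a negligible effect on $|x|\le L/2$. Indeed, both solutions satisfy $|\psi_x|^2\le C\tau$ (see Methods). Their difference, summed with weight $e^{-|y-x|}$, starts at $Ce^{-cL}$ and grows by at most $e^{C\tau^2}$. We use the truncated solution from now on.

The cuts divide $\mathbb Z$ into blocks $I_j$, each containing one well, and two half-lines. Differences of the $\Pi_m$ at the cuts give corresponding orthogonal projections $P_j$ that commute with $h$ and sum to one. Let $Z_j$ be the set of sites within $b$ of the ends of $I_j$. Then $(P_j-1_{I_j})1_{Z_j^c}$ and its adjoint are negligible.

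Consequently $\psi_j=P_j\psi$ satisfies

$$i\partial_t\psi_j=h\psi_j+gP_j|\psi_j|^2\psi_j+f_j,\qquad\|f_j\|\le C\rho^3+\text{negligible},\tag{S8}$$

where $\rho=\max_j\|1_{Z_j}\psi_j\|$. To check the bound, note that $\psi-\psi_j$ is negligible on $I_j\setminus Z_j$, while on $Z_j$ only the adjacent blocks contribute.

Initially $\rho$ is negligible. We assume $\rho\le\tau^{-0.9}$ up to some time and improve this bound. Under the assumption, $\|f_j\|\le C\tau^{-2.7}$, so each $\|\psi_j\|$ changes by at most $C\tau^{-1.7}$. A block with $\|\psi_j(0)\|<\tau^{-0.95}$ therefore stays below $2\tau^{-0.95}$. This includes the two half-lines. We call the other blocks occupied.

**An occupied block.** Let $N=\|\psi_j\|^2\le C\ell$ and $\kappa=gN\le C\ell^{-2}$. At $t=0$,

$$h\psi_j+g_iP_j|\psi_j|^2\psi_j-\mu\psi_j\quad\text{is negligible}.\tag{S9}$$

Hence the lowest eigenvalue $E_j$ of $h$ on $\operatorname{Ran}P_j$ is at most $2\mu$. Let $e$ be a real normalized eigenvector for it.

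If $f\in\operatorname{Ran}P_j$ and $U^{-1}f$ vanishes at the well of this block, then (S1) gives $\langle f,hf\rangle\ge cK^2\ell^{-2}\|f\|^2$. This is a single linear condition, so the gap above $E_j$ is at least $\Gamma=cK^2\ell^{-2}$. In particular $\kappa/\Gamma\le CK^{-2}$.

Write $\psi_j=z(e+w)$ with $w\perp e$. By (S9), $\|w(0)\|\le C/K$. Put $F=|e+w|^2(e+w)$, and let $P^\perp$ project onto the complement of $e$ in $\operatorname{Ran}P_j$. While $\|w\|\le1$, equation (S8) becomes

$$i\dot w=(h-E_j)w+\kappa Y(w)+O(\sigma),\qquad Y(w)=\frac{P^\perp F-\langle e,F\rangle w}{1+\|w\|^2},$$

$$i\dot z/z=E_j+\frac{\kappa\langle e,F\rangle}{1+\|w\|^2}+O(\sigma),\tag{S10}$$

where $\sigma=\tau^{-2.7}(1+\|\psi_j(0)\|^{-1})$. Also $\dot\kappa=\dot gN+O(\sigma)$.

The real derivatives of $Y$ are bounded by constants. The contraction principle thus gives a real stationary point $w_\kappa$ of the unforced equation, with $\|w_\kappa\|\le C\kappa/\Gamma$ and $\|\partial_\kappa w_\kappa\|\le C/\Gamma$. By (S9), the deviation $\zeta=w-w_\kappa$ is initially negligible.

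Let $v=(e+w)/\|e+w\|$, and define $v_\kappa$ likewise. Then $hv_\kappa+\kappa P_jv_\kappa^3=\mu_\kappa v_\kappa$, with $\mu_\kappa=E_j+O(\kappa)$. Put

$$J_4(w)=\tfrac12\sum_x|v_x|^4,\qquad H_\kappa(w)=\langle v,hv\rangle+\kappa J_4(w),\qquad\Phi=H_\kappa(w)-H_\kappa(w_\kappa).$$

On $\operatorname{Ran}P_j$, the operator $P_j(h+\kappa v_\kappa^2-\mu_\kappa)P_j$ annihilates $v_\kappa$ and has second eigenvalue at least $\Gamma/2$. The expansion used in (S3) therefore gives $\Phi\ge c\Gamma\|\zeta\|^2$. The unforced flow at fixed $\kappa$ conserves $H_\kappa$, so

$$\dot\Phi=\dot gN\,J_4'(w_\kappa)\zeta+O\big(|\dot g|N\|\zeta\|^2+\sigma\|\zeta\|\big).$$

We remove the linear term by integrating by parts in time. We have

$$\dot\zeta=\mathcal A\zeta-\dot\kappa\,\partial_\kappa w_\kappa+O(\kappa\|\zeta\|^2+\sigma),\qquad\mathcal A=-i\big(h-E_j+\kappa Y'(w_\kappa)\big).$$

The real-linear operator $\mathcal A$ has $\|\mathcal A^{-1}\|\le2/\Gamma$. Define the functional $p=J_4'(w_\kappa)\mathcal A^{-1}$, for which $\|p\|\le C/\Gamma$ and $\|\partial_\kappa p\|\le C/\Gamma^2$.

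The operator $\mathcal A$ exchanges real and imaginary vectors, and $J_4'(w_\kappa)$ vanishes on imaginary ones. Therefore $p(\partial_\kappa w_\kappa)=0$, and

$$J_4'(w_\kappa)\zeta=p(\dot\zeta)+O(\|\zeta\|^2+\sigma/\Gamma).$$

Set $\Theta=\tau^{-1}+\tau\sigma\le C\tau^{-0.75}$. Since $|\dot g|\le C/\tau$ and $|\ddot g|\le C/\tau^2$, the function $\tilde\Phi=\Phi-\dot gNp(\zeta)$ satisfies

$$\tilde\Phi\ge c\Gamma\|\zeta\|^2-\ell^C\Theta^2,\qquad\frac{d\tilde\Phi}{dt}\le C|\dot g|N\|\zeta\|^2+\frac{\ell^C\Theta}\tau(\|\zeta\|+\Theta).$$

Because $\int|\dot g|N\Gamma^{-1}dt\le C$, Gronwall's inequality gives $\|\zeta\|\le\ell^C\Theta$. For $n$ large, it follows that

$$\|w\|\le CK^{-2},\qquad\|\psi_j-z(e+w_\kappa)\|\le\ell^C/\tau.\tag{S11}$$

It remains to show that $v_\kappa$ is small near the cuts. It solves $(h+\kappa v_\kappa^2-\mu_\kappa)v_\kappa=\kappa(1-P_j)v_\kappa^3$. Up to a negligible error, the right side has norm at most $\kappa\|1_{Z_j}v_\kappa\|^3$. Since $Z_j\subset\{d\ge b\}$, (S5) gives

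$$\|1_{d\ge b}v_\kappa\|\le CK^{-2}\|1_{d\ge b}v_\kappa\|+\text{negligible}.$$

So $v_\kappa$ is negligible on $Z_j$. With (S11), we obtain $\rho\le\ell^C/\tau+2\tau^{-0.95}\le\frac12\tau^{-0.9}$. By continuity, all these bounds hold up to $t=\tau$.

**Density, phases and energy.** By (S11) and the near conservation of $N$, each block satisfies

$$\sum_{x\in I_j}(|\psi_x(t)|-\varphi_x)^2\le CK^{-4}\|\psi_j(0)\|^2+C\tau^{-1.8}.$$

Average over $|x|\le\tau$ and then over $\theta$. On the exceptional phases use $|\psi_x|^2\le C\tau$. This gives $\||\Psi(t)|-\varphi\|\le CK^{-2}+o(1)\le\eta$ in $L^2(\mathbb T)$.

By (S10) and (S11), $z$ rotates at the frequency $E_j+\kappa\sum_xe_x^4+O(K^{-2}\ell^{-2})$. By (S9), this expression equals $\mu$ at $t=0$, within the same error. This proves (4) for the occupied blocks in $|x|\le L/2$, outside the exceptional set of $\theta$.

Finally, take $g_*=g_i$ in (S6) and (S7), and let $g_f\le g_i/\Lambda$. In $L^2(\mathbb T)$ we have $\|1_S\Psi(\tau)\|\le\frac14+\eta\le\frac12$, so $\int_{S^c}|\Psi(\tau)|^2\ge3/4$. Equation (S7) then gives $Q(\tau)\ge c\ell^{-2}$. Applied to $\varphi_{g_f}$, it gives $\|1_{S^c}\varphi_{g_f}\|\le1/3$. Hence $\mathcal D(\tau)\ge\frac{\sqrt3}2-\frac13>\frac12$, which completes the proof of Result 3.
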